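\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\hW}{\widehat{\mathcal W}}
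\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nin}{\noindent}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Invariant orders and causal curves in reductive Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pointed generating invariant cone $W$ in the Lie algebra of a connected Lie group $G$
defines a biinvariant causal structure and generates a closed semigroup $S_W$.
We determine $S_W$ for every reductive group and every such cone.
Whether a regular element can be reached from the identity by a timelike curve depends only
on its elliptic part. Up to conjugacy, the elliptic parts that occur are the exponentials of
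finitely many explicit convex subsets of a compactly embedded Cartan subalgebra.

As an application we solve the causal simplicity problem of Hedicke and Neeb for simply
connected simple groups. Unless it is the whole group, the causal future of the identity is
closed precisely for $\su(1,1)$ and $\su(2,1)$. Their two questions on the boundary of $S_W$
have negative answers whenever the real rank is at least two.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a pointed generating closed convex cone in the Lie algebra $\g$ of a connected
Lie group $G$, invariant under $\Ad(G)$. A piecewise smooth curve $\eta$ in $G$ is
\emph{causal} if $\eta^{-1}\dot\eta\in W$ and \emph{timelike} if $\eta^{-1}\dot\eta\in W^\circ$.
The endpoints of such curves issuing from $e$ form the \emph{causal future} $J^+$ and the
\emph{chronological future} $I^+$. These conjugation invariant semigroups have the same
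closure $S_W$, and $g^{-1}h\in S_W$ defines a biinvariant preorder on $G$.

We compute $S_W$ for reductive $G$. Let $\ft$ be a compactly embedded Cartan subalgebra, let
$C=W\cap\ft$, and let $\Delta_p^+$ be the set of non-compact roots that are non-negative on $C$.
To a possibly empty set $\Gamma\subseteq\Delta_p^+$ of pairwise orthogonal roots we attach the
convex set
\[ R_\Gamma=\Big\{x\in C^\circ+\sum_{\gamma\in\Gamma}\R\gamma^\vee \;:\;
   \gamma(x)\geq 2\pi\ \text{ for all }\gamma\in\Gamma\Big\}. \]
Our main result, Theorem~\ref{thm:main}, says that \emph{a regular element lies in $I^+$ if and
only if its elliptic part is conjugate to an element of one of the sets $\exp(R_\Gamma)$}.
As $I^+$ is open and the regular elements are dense, this determines $S_W$.
The set $R_\emptyset=C^\circ$ accounts for one-parameter semigroups. The other sets appear
because a curve that has reached the wall $\gamma=2\pi$ can become hyperbolic, and can then
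move along the wall in directions that do not belong to $C$.

The orders in question go back to Vinberg \cite{Vi80} and Paneitz \cite{Pa81}.
Olshanski \cite{Ol82} decided which cones give a non-trivial order on a simple group, and
Neeb \cite{Ne90,Ne93} and Gichev \cite{Gi95} studied this globality problem for more general
groups. Much less has been known about the semigroups themselves.
The case of $\widetilde{\SL}_2(\R)$ is worked out in \cite{HHL89}, and for the symplectic
group Krein theory is available \cite{LM97}. Ben Simon and Hartnick \cite{BH12} compare the
order for tube type groups with the Guichardet--Wigner quasimorphism.
Hedicke \cite{He22} and Hedicke and Neeb \cite{HN24} show that the basic elliptic domain is
globally hyperbolic; for the symplectic group this answered a question from \cite{ABP22}.
We know of no earlier description of $S_W$ for general cones.

At the end of their paper, Hedicke and Neeb ask for which groups and cones the causal
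structure is \emph{causally simple}, in the sense that $J^+$ is closed. For the maximal cone in
tube type they also ask whether $\partial S_W=\exp(\partial W)$, and whether the order
intervals $S_W\cap sS_W^{-1}$ are compact for $s\in\partial S_W$.
Theorem~\ref{thm:simple} answers the first question for all simply connected simple groups and
all cones: \emph{if $J^+\neq G$, then $J^+$ is closed if and only if $\g$ is $\su(1,1)$ or
$\su(2,1)$}. In particular, $\widetilde{\Sp}_{2n}(\R)$ is not causally simple for $n\geq2$.
Corollary~\ref{cor:boundary} answers the other two questions negatively in every rank $\geq 2$.

The paper is arranged as follows. Section~\ref{sec:roots} is combinatorial. Its main point is
the Exchange Lemma~\ref{lem:exchange}, which adapts $\Gamma$ to the walls through a given
point. In Section~\ref{sec:future} we follow the elliptic part along a timelike curve and prove
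the main theorem; Olshanski's criterion is a corollary. Two ideas used there are older.
Lalonde and McDuff \cite{LM97} studied positive paths of symplectic matrices through their
conjugacy classes and exploited their freedom off the unit circle (see also
\cite[Prop.~D]{WZ24}), and products of $\fsl_2$-subalgebras are the basic tool in
\cite{Ne90}. Section~\ref{sec:test} turns the main theorem into a necessary condition for
membership in $J^+$, which we evaluate in Section~\ref{sec:simple}.
Non-reductive groups, and causal simplicity of groups that are not simply connected, are not
treated here; see Section~\ref{sec:persp}.

\medskip
\nin{\bf Notation:}
\begin{itemize}
\item $\g$ is reductive, and $G$ is simply connected unless stated otherwise.
\item $\g=\fk\oplus\fp$ is a Cartan decomposition with the center of $\g$ contained in $\fk$,
 and $\ft\subseteq\fk$ is maximal abelian. We put $K=\exp\fk$ and $T=\exp\ft$.
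\item $\la\cdot,\cdot\ra$ is an invariant form, positive definite on $\fk$ and negative
 definite on $\fp$. We write $p_\ft$ for the orthogonal projection onto $\ft$, and
 $W^*=\{\xi:\la\xi,W\ra\geq0\}$.
\item $\g^s$ is the fixed point algebra of $\Ad(s)$, and $Z_G(s)_e$ its integral subgroup.
\item We often use the elementary relations $S_WI^+\subseteq I^+=S_W^\circ$.
\end{itemize}

\section{Roots and walls}\label{sec:roots}

This section concerns only the root system and the cone $C$. We define the union $\cR$ of the
sets $R_\Gamma$ and their translates under an affine Weyl group, and show that it is stable
under the motions that timelike curves will be seen to induce on $\ft$.

\subsection{Root data}

We use the following structure theory (\cite[Ch.~III]{HHL89}, \cite[Ch.~VII, VIII]{Ne99}).
Every simple ideal of $\g$ is compact or hermitian, $\ft$ is a Cartan subalgebra, and
\[ W^\circ=\Ad(G)C^\circ,\qquad p_\ft(W)=C,\qquad p_\ft(W^\circ)=C^\circ . \]
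We regard roots as real functionals on $\ft$, so that the eigenvalues of $\ad x$ are $0$ and
the numbers $i\alpha(x)$. The coroots $\alpha^\vee$ then lie in $\ft$. There is a system
$\Delta_p^+$ of positive non-compact roots, invariant under the Weyl group $\cW$ of $\fk$, with
\[ C^{\min}:=\sum_{\alpha\in\Delta_p^+}\R_+\alpha^\vee\ \subseteq\ C\ \subseteq\
   C^{\max}:=\{x\in\ft:\alpha(x)\geq0\text{ for }\alpha\in\Delta_p^+\}. \]
Some element $z$ in the center of $\fk$ satisfies $\alpha(z)=1$ for all $\alpha\in\Delta_p^+$.

Each $\alpha\in\Delta_p^+$ determines a subalgebra $\fs_\alpha\cong\fsl_2(\R)$ with
\[ \alpha^\vee=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
   H_\alpha=\begin{pmatrix}1&0\\0&-1\end{pmatrix}\in\fp,\qquad
   E_\alpha=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad E_\alpha^-=\alpha^\vee-E_\alpha . \]
The elements $E_\alpha$ and $E_\alpha^-$ are limits of conjugates of positive multiples of
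$\alpha^\vee$, so they lie in $W\cap W^*$. We call $\alpha$ \emph{integral at $x$} if
$\alpha(x)\in2\pi\Z$. This means that $\exp x$ centralizes $\fs_\alpha$.

Let $\hW$ be the group generated by $\cW$ and the translations by $2\pi\delta^\vee$, where
$\delta$ is a compact root. The linear part of $w\in\hW$ is denoted $\bar w$. Since $K$ is simply
connected, $\exp x$ and $\exp x'$ are conjugate in $G$ if and only if $x'\in\hW x$.

Roots are called long or short relative to their simple ideal, and all roots of a simply
laced ideal are long. Short non-compact roots occur only in types $B$ and $C$.

\begin{lem}\label{lem:roots}
Distinct roots in $\Delta_p^+$ have the following properties.
\begin{itemize}
\item[\rm(a)] $\alpha(\beta^\vee)\geq0$, and $\alpha\perp\beta$ implies $[\fs_\alpha,\fs_\beta]=0$.
\item[\rm(b)] If $\alpha\not\perp\beta$ have the same length, then $\alpha(\beta^\vee)=1$ and
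 $\delta=\alpha-\beta$ is a compact root with $\delta^\vee=\alpha^\vee-\beta^\vee$ and
 $s_\delta\beta=\alpha$.
\item[\rm(c)] If $\gamma$ is short, $\sigma$ is long and $\gamma\not\perp\sigma$, then
 $\sigma'=2\gamma-\sigma$ is a long root in $\Delta_p^+$ with $\sigma'\perp\sigma$ and
 $\gamma^\vee=\sigma^\vee+\sigma'^\vee$. A root in $\Delta_p^+$ is orthogonal to $\gamma$ if and
 only if it is orthogonal to $\sigma$ and $\sigma'$. The only long root in $\Delta_p^+$ that is
 orthogonal to $\sigma$ but not to $\gamma$ is $\sigma'$.
\end{itemize}
\end{lem}

\begin{proof}
Evaluation at $z$ shows that $\alpha+\beta$ is never a root. Root strings now give (a) and (b).
In (c) we have $\sigma(\gamma^\vee)=2$ and $\gamma(\sigma^\vee)=1$, so that
$\sigma'=-s_\gamma\sigma$. This gives the first assertion, and the second follows from (a).
A long root $\tau$ as in the last assertion has $\tau(\sigma'^\vee)=\tau(\gamma^\vee)=2$,
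hence equals $\sigma'$.
\end{proof}

In (c) we say that $\gamma$ \emph{splits} into $\sigma$ and $\sigma'$. In types $B$ and $C$
every short root in $\Delta_p^+$ splits in this way.

\subsection{The Exchange Lemma}

\begin{defn}
(a) An \emph{orthogonal set} is a set $\Gamma\subseteq\Delta_p^+$ of pairwise orthogonal roots.
We put $\Gamma^\perp=\bigcap_{\gamma\in\Gamma}\ker\gamma\subseteq\ft$ and
\[ C_\Gamma=C^\circ+\spann\Gamma^\vee,\qquad
   R_\Gamma=\{x\in C_\Gamma:\gamma(x)\geq2\pi\text{ for }\gamma\in\Gamma\},\qquad
   \cR=\hW\cdot\bigcup_\Gamma R_\Gamma . \]

\nin(b) An orthogonal set $\Gamma$ \emph{covers} an orthogonal set $\Sigma$ if each
$\sigma\in\Sigma$ either belongs to $\Gamma$, or is long and not orthogonal to some short root
of $\Gamma$.
\end{defn}

If no root is short, covering is just inclusion.

\begin{rem}\label{rem:cgamma}
(a) The open convex cone $C_\Gamma$ satisfies $C_\Gamma+C\subseteq C_\Gamma$. Every
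$\beta\in\Delta_p^+$ orthogonal to $\Gamma$ is positive on it.

\nin(b) If $\gamma\in\Gamma$ splits into $\sigma,\sigma'$, then $C_\Gamma$ is invariant under
translation by $\R\sigma^\vee+\R\sigma'^\vee$, because $-\sigma^\vee=\sigma'^\vee-\gamma^\vee$.
\end{rem}

\begin{lem}\label{lem:exchange} {\rm(Exchange Lemma)}
Let $x\in\cR$, and let $\Sigma$ be an orthogonal set of roots integral at $x$. Then there are
$w\in\hW$ and an orthogonal set $\Gamma$ such that $wx\in R_\Gamma$ and $\Gamma$ covers
$\bar w\Sigma$.
\end{lem}

\begin{proof}
We may replace $(x,\Sigma)$ by $(wx,\bar w\Sigma)$ at any time, so we assume $x\in R_\Gamma$.
We treat the roots of $\Sigma$ one by one, the short ones first. Suppose that $\Gamma$ covers
the set $\Sigma_0$ of roots already treated, but not the next root $\sigma$.

\nin{\bf Case 1:} $\sigma\perp\Gamma$. Then $\sigma(x)>0$, hence $\sigma(x)\geq2\pi$, and we add
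$\sigma$ to $\Gamma$.

\nin{\bf Case 2:} Some $\gamma\in\Gamma$ with $\gamma\not\perp\sigma$ has the same length as
$\sigma$. We claim that $\gamma\perp\Sigma_0$. As $\gamma\notin\Sigma_0$, this is clear for the
roots in $\Sigma_0\cap\Gamma$. Any other root of $\Sigma_0$ occurs in the splitting of a short
$\gamma_0\in\Gamma$. In that situation $\sigma$ and $\gamma$ are long, so $\gamma\perp\gamma_0$,
and Lemma~\ref{lem:roots}(c) gives the claim.

Put $\delta=\gamma-\sigma$ and $u=\gamma(x)-2\pi\geq0$, and consider
\[ x'=x-u\delta^\vee=x-u\gamma^\vee+u\sigma^\vee\in C_\Gamma . \]
Since $\delta(x)-u=2\pi-\sigma(x)\in2\pi\Z$, we have $x'=wx$ for an affine reflection $w\in\hW$
with $\bar w=s_\delta$. Moreover $\gamma(x')=2\pi$, and
$\gamma'(x')=\gamma'(x)+u\gamma'(\sigma^\vee)\geq2\pi$ for all other $\gamma'\in\Gamma$. Thus
$x'\in R_\Gamma$. The reflection $s_\delta$ fixes $\Sigma_0$ and maps $\sigma$ to
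$\gamma\in\Gamma$, so we pass to $(x',s_\delta\Sigma)$.

\nin{\bf Case 3:} Otherwise $\sigma$ is short, and the roots of $\Gamma$ not orthogonal to it
are long. Pick one of them, $\gamma$, and split $\sigma$ into $\gamma,\gamma'$. By
Lemma~\ref{lem:roots}(c), $\sigma$ is orthogonal to $\Gamma\setminus\{\gamma,\gamma'\}$, and either
$\gamma'\in\Gamma$ or $\gamma'\perp\Gamma$. In both cases $\gamma'(x)>0$. Hence $\sigma(x)>0$,
and so $\sigma(x)\geq2\pi$. By Remark~\ref{rem:cgamma}(b), $x\in R_{\Gamma'}$ for
$\Gamma'=(\Gamma\setminus\{\gamma,\gamma'\})\cup\{\sigma\}$. This set contains $\Sigma_0$, which
at this stage consists of short roots.
\end{proof}

\begin{lem}\label{lem:types}
If $\Gamma$ covers $\Sigma$, then each $\gamma\in\Gamma$ is of one of the following types:
\begin{itemize}
\item[\rm(I)] $\gamma\in\Sigma$.
\item[\rm(II)] $\gamma\perp\Sigma$.
\item[\rm(III)] $\gamma$ splits into $\sigma,\sigma'$, where $\sigma\in\Sigma$, and either
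 $\sigma'\in\Sigma$ or $\sigma'\perp\Sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\gamma\notin\Sigma$, and let $\sigma\in\Sigma$ be non-orthogonal to $\gamma$. Then
$\sigma\notin\Gamma$, so $\sigma$ is long and occurs in the splitting of a short root of
$\Gamma$. By Lemma~\ref{lem:roots}(c) this root is $\gamma$. If
$\tau\in\Sigma\setminus\{\sigma\}$ is not orthogonal to $\sigma'$, then it is not orthogonal to
$\gamma$. It is therefore long as well, and $\tau=\sigma'$.
\end{proof}

\begin{prop}\label{prop:stable}
Let $x\in\cR$, and let $\Sigma$ be an orthogonal set of roots integral at $x$. Then
$x+v\in\cR$ for every $v\in C_\Sigma\cap\Sigma^\perp$.
\end{prop}

\begin{proof}
By the Exchange Lemma we may assume that $x\in R_\Gamma$ and that $\Gamma$ covers $\Sigma$.
Remark~\ref{rem:cgamma} shows that $x+v\in C_\Gamma$. Every root of $\Delta_p^+$ that lies in
$\Sigma$ or is orthogonal to $\Sigma$ is non-negative on $v$. By Lemma~\ref{lem:types}, so is
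every $\gamma\in\Gamma$.
\end{proof}

\section{The chronological future}\label{sec:future}

We now prove the main theorem. Necessity will follow from Proposition~\ref{prop:stable}, once
we know how the elliptic part moves along a timelike curve. For sufficiency we build curves
out of two elementary moves. Both directions rely on the following formula. If $k$ and $\eta$
are curves in $G$ and $\eta_1=k\eta k^{-1}$, then
\begin{equation}\label{eq:gauge}
 \dot\eta_1\eta_1^{-1}=\Ad(k)\big(\dot\eta\eta^{-1}+(1-\Ad(\eta))\xi\big)
 \qquad\text{for}\qquad \xi=k^{-1}\dot k .
\end{equation}

\subsection{Elliptic parts along timelike curves}

By the real Jordan decomposition of $\Ad(g)$, each $g\in G$ is uniquely a commuting product
$g=g_e\exp(h)\exp(n)$, where $\Ad(g_e)$ is elliptic and $h,n\in[\g,\g]$ are hyperbolic and
nilpotent, respectively. The \emph{elliptic part} $g_e$ is conjugate into $T$, so it defines a
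class function $q\colon G\to\ft/\hW$.

An element $g$ is \emph{regular} if $\Ad(g)$ is semisimple and $\g^g$ is a Cartan subalgebra.
The non-regular elements form the zero set of a non-zero analytic function.

\begin{lem}\label{lem:cont}
The map $q$ is continuous.
\end{lem}

\begin{proof}
The conjugates of $g$ accumulate at $s=g_e\exp h$, and $q(s)=q(g)$. It therefore suffices to
prove continuity at $s$, and we may assume that $g_e\in K$ and $h\in\fp$. Every element near $s$
is conjugate to $s\exp y$ for some small $y\in\g^s$. The elliptic part of this element is
$g_e\exp(y_e)$, where $y_e$ is the elliptic Jordan component of $y$. As $\g^s$ is invariant under
the Cartan involution, $y_e$ is conjugate under $Z_G(s)_e$ to an element of $\fk$. That element
is small, because its eigenvalues and its central component are small. Finally, $q$ is continuous
on $K$.
\end{proof}

Let $\Sigma$ be an orthogonal set of roots integral at $x$, and put
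$\fa_\Sigma=\sum_{\sigma\in\Sigma}\R H_\sigma$. The symbol $g(x,\Sigma)$ stands for any element
\[ \exp(x)\exp\Big(\sum_{\sigma\in\Sigma}b_\sigma H_\sigma\Big)\qquad\text{with all }b_\sigma\neq0 . \]
Its elliptic part is $\exp x$. For $w\in\hW$ it is conjugate under $K$ to an element
$g(wx,\bar w\Sigma)$. Conjugation by $\exp(\frac\pi2\sigma^\vee)$ changes the sign of $b_\sigma$.

\begin{lem}\label{lem:regular}
\begin{itemize}
\item[\rm(a)] Every regular element is conjugate to some $g(x,\Sigma)$ such that no root of
 $\Delta_p^+$ orthogonal to $\Sigma$ is integral at $x$.
\item[\rm(b)] Let $\eta_1$ be a smooth timelike curve of regular elements, defined on an open
 interval. Then $q\circ\eta_1$ has a smooth lift $x(t)$ to $\ft$ such that, for some orthogonal
 set $\Sigma$ of roots integral at all $x(t)$, we have $\dot x\in C_\Sigma\cap\Sigma^\perp$.
\end{itemize}
\end{lem}

\begin{proof}
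(a) We may assume that $g_e=\exp x$ with $x\in\ft$. The roots of $\g^{g_e}$ are those integral
at $x$. By Harish-Chandra's construction (\cite[\S VII.9]{Kn02}), $\g^{g_e}\cap\fp$ has a maximal
abelian subspace of the form $\fa_\Sigma$. Conjugating in $Z_G(g_e)_e$, we obtain
$h\in\fa_\Sigma$. Then $\g^g$ contains the Cartan subalgebra $\fh=\Sigma^\perp+\fa_\Sigma$, hence
equals it. In particular $\g^g$ contains no $\fs_\beta$, and (a) follows.

\nin(b) The algebras $\g^{\eta_1(t)}$ form a smooth family of Cartan subalgebras, so they are
conjugate to one another by a smooth curve in $G$. Using (a) at one point, we can write
$\eta_1=k\eta k^{-1}$ with $\eta$ in one component of the centralizer of $\fh$. Thus
\[ \eta(t)=\exp(x(t))\exp(h(t)),\qquad \dot x(t)\in\Sigma^\perp,\quad h(t)\in\fa_\Sigma . \]
By \eqref{eq:gauge}, $\dot x+\dot h\in W^\circ+(1-\Ad(\eta))\g$. Both $(1-\Ad(\eta))\g$ and
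$\fa_\Sigma$ are orthogonal to $\Sigma^\perp$. So $\dot x$ is the projection to $\Sigma^\perp$ of
an element of $p_\ft(W^\circ)=C^\circ$, and hence lies in $C_\Sigma$.
\end{proof}

\subsection{Two moves}

We write $g\preceq g'$ if $gJ^+$ contains a conjugate of $g'$. This relation is transitive.
If $g\preceq g'$ and $g$ lies in $I^+$ or in $J^+$, then so does $g'$.

\begin{lem}\label{lem:moves}
Let $\Sigma$ be an orthogonal set of roots integral at $x$. The following relations hold for
all choices of the coefficients $b_\sigma$ on either side.
\begin{itemize}
\item[\rm(a)] $g(x,\Sigma)\preceq g(x+v,\Sigma)$ for $v\in\Sigma^\perp\cap(C+\spann\Sigma^\vee)$.
\item[\rm(b)] If $\beta\in\Delta_p^+$ is orthogonal to $\Sigma$ and integral at $x$, then
 \[ g(x-t\beta^\vee,\Sigma)\preceq g(x,\Sigma\cup\{\beta\})\preceq g(x+t\beta^\vee,\Sigma)
    \qquad\text{for } t>0 . \]
\end{itemize}
\end{lem}

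\begin{proof}
(a) We may assume that all coefficients are positive. Interpolate them linearly, and put
$\eta(t)=\exp(x+tv)\exp(h(t))$ with $h(t)=\sum b_\sigma(t)H_\sigma$. Then
$\dot\eta\eta^{-1}=v+\dot h$. Since $\sigma^\vee$ is an interior point of $W\cap\fs_\sigma$ in
$\fs_\sigma$,
\[ v+\dot h+N\sum_{\sigma\in\Sigma}\sigma^\vee\in W\qquad\text{for large }N. \]
The operator $\Ad(\eta(t))$ multiplies $E_\sigma$ and $E_\sigma^-$ by $e^{\pm2b_\sigma(t)}\neq1$.
Hence there is a smooth $\xi$ with $(1-\Ad(\eta))\xi=N\sum\sigma^\vee$. If $k^{-1}\dot k=\xi$,
then $k\eta k^{-1}$ is causal by \eqref{eq:gauge}.

\nin(b) The element $g(x,\Sigma)$ centralizes $\fs_\beta$. The chronological future in the
integral subgroup of $\fs_\beta$ is open, so $\exp(t\beta^\vee)\exp(\pm\eps H_\beta)\in J^+$ for
small $\eps$. This proves (b) for small $b_\beta$. By (a) with $v=0$, the coefficients are
irrelevant.
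\end{proof}

\begin{lem}\label{lem:wall}
Let $\Gamma$ be an orthogonal set, and suppose that $\gamma(x)=2\pi$ for all $\gamma\in\Gamma$.
\begin{itemize}
\item[\rm(a)] If $x\in C_\Gamma$, then $g(x,\Gamma)\in I^+$.
\item[\rm(b)] If $x\in\overline{C_\Gamma}$, then
 $\exp(x)\exp(-\sum_{\gamma\in\Gamma}E_\gamma)\in S_W$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Write $x=y+\pi\sum\gamma^\vee$, where $y$ is the projection to $\Gamma^\perp$ of some
$x_0\in C^\circ$. For small $\eps>0$, Lemma~\ref{lem:moves} gives
\[ I^+\ni\exp(\eps x_0)\preceq g\Big(\eps y+\pi\sum\gamma^\vee,\Gamma\Big)\preceq g(x,\Gamma). \]

\nin(b) The point $x$ is a limit of points as in (a), and $-E_\gamma$ is a limit of hyperbolic
elements of $\fs_\gamma$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main} {\rm(Description of the future)}
Let $G$ be a connected reductive Lie group, not necessarily simply connected, and let
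$W\subseteq\g$ be a pointed generating invariant closed convex cone.
\begin{itemize}
\item[\rm(a)] If $g\in I^+$, then $g_e$ is conjugate to an element of $\exp(R_\Gamma)$ for some
 orthogonal set $\Gamma$.
\item[\rm(b)] Every regular element $g$ with this property lies in $I^+$.
\end{itemize}
Consequently, $S_W$ is the closure of the set of regular elements with this property.
\end{thm}

\begin{proof}
Timelike curves lift to the universal cover, so we may assume that $G$ is simply connected.
The property then reads $q(g)\in\cR/\hW$.

\nin(a) Subdividing a timelike curve, we find $g_0=e,g_1,\dots,g_N=g$, with $N\geq2$, such that
$g_{j-1}^{-1}g_j=\exp(y_j)$ for small $y_j\in W^\circ$. This condition is open, so we may assume
that $g_1,\dots,g_{N-1}$ are regular. By analyticity, the timelike curve $\eta$ composed of the
segments $g_{j-1}\exp(ty_j)$ meets the non-regular set only finitely often. As $y_1$ is conjugate
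into $C^\circ$, we have $q(g_1)\in\cR/\hW$.

It remains to consider an interval $[a,b]$ in whose interior $\eta$ is smooth and regular, and
to show that $q(\eta(a))\in\cR/\hW$ implies $q(\eta(b))\in\cR/\hW$. Let $x(t)$ and $\Sigma$ be as
in Lemma~\ref{lem:regular}(b). Since $q$ is continuous and $\hW$ acts properly discontinuously,
$x$ extends to a continuous lift on $[a,b]$. Then $x(a)\in\cR$, the roots in $\Sigma$ are integral
at $x(a)$, and $x(b)-x(a)\in C_\Sigma\cap\Sigma^\perp$. Proposition~\ref{prop:stable} yields
$x(b)\in\cR$.

\nin(b) Write $g=g(x,\Sigma)$ as in Lemma~\ref{lem:regular}(a). By the Exchange Lemma we may
assume that $x\in R_\Gamma$ and that $\Gamma$ covers $\Sigma$. Referring to
Lemma~\ref{lem:types}, put $\beta_\gamma=\gamma$ for $\gamma$ of type (I) or (II), and
$\beta_\gamma=\sigma'$ for $\gamma$ of type (III). There are $t_\gamma\geq0$ such that
\[ x'=x-\sum_{\gamma\in\Gamma}t_\gamma\beta_\gamma^\vee\qquad\text{satisfies}\qquad
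   \gamma(x')=2\pi\quad\text{for all }\gamma\in\Gamma . \]
By Remark~\ref{rem:cgamma}(b), $x'\in C_\Gamma$. So $g(x',\Gamma)\in I^+$ by Lemma~\ref{lem:wall}.

Let $\Sigma'=\Sigma\cup\{\beta_\gamma:\gamma\in\Gamma\}$. This is the orthogonal set obtained from
$\Gamma$ by splitting the roots of type (III). For such a root, $\sigma(x')=\sigma(x)$ and
$\sigma'(x')=4\pi-\sigma(x)$ lie in $2\pi\Z$. Hence $\exp(x')$ centralizes the subalgebra
$\fsp_4(\R)$ generated by $\fs_\gamma$, $\fs_\sigma$ and $\fs_{\sigma'}$. This subalgebra also
commutes with $\fs_{\gamma'}$ for all other $\gamma'\in\Gamma$. In it, $H_\gamma$ and
$H_\sigma+H_{\sigma'}$ are conjugate, since both are hyperbolic with eigenvalues $1,1,-1,-1$ on
$\R^4$. We conclude that $g(x',\Sigma')\in I^+$.

Finally we add back the vectors $t_\gamma\beta_\gamma^\vee$, one at a time. If
$\beta_\gamma\notin\Sigma$, then $\beta_\gamma$ is orthogonal to $\Sigma$, so it is not integral at
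$x$, and $t_\gamma>0$. The second relation in Lemma~\ref{lem:moves}(b) then adds
$t_\gamma\beta_\gamma^\vee$ and removes $\beta_\gamma$ from $\Sigma'$. If $\beta_\gamma\in\Sigma$ and
$t_\gamma>0$, we use the second relation and then the first, each with $t=t_\gamma/2$.
Thus $g(x',\Sigma')\preceq g(x,\Sigma)$, and $g\in I^+$.
\end{proof}

\subsection{Simple hermitian groups}

From now on $\g$ is simple hermitian. Then $z\in C^\circ$, and $W$ contains the invariant cone
$W^{\min}$ with $p_\ft(W^{\min})=C^{\min}$, which contains all $E_\alpha$. We scale the invariant
form so that $\omega:=\la z,\cdot\ra$ takes the value $1$ on the coroots of the long roots in
$\Delta_p^+$. It then takes the value $2$ for the short ones. The functional $\omega$ is
$\hW$-invariant on $\ft$ and positive on $W\setminus\{0\}$. For an orthogonal set $\Gamma$ we put
\[ \|\Gamma\|=\sum_{\gamma\in\Gamma}\omega(\gamma^\vee),\qquad
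   \omega_\Gamma=\omega-\tfrac12\sum_{\gamma\in\Gamma}\omega(\gamma^\vee)\gamma . \]
On $\ft$, the functional $\omega_\Gamma$ is $\omega$ composed with the projection to $\Gamma^\perp$.
We recover the criterion of \cite{Ol82} in the following form.

\begin{cor}\label{cor:olsh}
We have $J^+\neq G$ if and only if $\omega_\Gamma\geq0$ on $C$ for all orthogonal sets $\Gamma$.
In this case $\omega_{\Gamma'}\geq0$ on $R_\Gamma$ for all orthogonal $\Gamma'\supseteq\Gamma$, and
$\omega\geq\pi\|\Gamma\|$ on $R_\Gamma$.
\end{cor}

\begin{proof}
The conditions $J^+=G$, $I^+=G$ and $e\in I^+$ are equivalent. If all $\omega_\Gamma$ are
non-negative on $C$, the stated inequalities follow from the definitions. Then $0\notin\cR$, so
$e\notin I^+$.

If $\omega_\Gamma$ is negative somewhere on $C$, then $\omega<0$ on a non-empty open subset of
$R_\Gamma$. Since $K\cong\R\times K'$ with $K'$ compact, Theorem~\ref{thm:main}(b) provides an
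element $\exp(-tz)k'\in I^+$ with $t>0$ and $k'\in K'$ of finite order $N$. Then
$\exp(-Ntz)\in I^+$, and hence $e\in I^+$.
\end{proof}

\begin{ex}\label{ex:su}
Let $\g=\su(m,1)$. Then $\Delta_p^+=\{\alpha_1,\dots,\alpha_m\}$ with
$\alpha_i(\alpha_j^\vee)=1+\delta_{ij}$, and orthogonal sets have at most one element.
For $x=\sum a_i\alpha_i^\vee$ we have
\[ \omega(x)=\sum_i a_i,\qquad u_i:=\alpha_i(x)=a_i+\omega(x),\qquad
   \omega_{\{\alpha_i\}}(x)=\tfrac12\sum_{l\neq i}a_l . \]
The group $\hW$ acts on $(a_i)$, and in the same way on $(u_i)$, by permutations and by
translations by vectors in $2\pi\Z^m$ with sum zero. For $C=C^{\min}$,
\[ R_\emptyset=\{a_1,\dots,a_m>0\},\qquad R_{\{\alpha_1\}}=\{a_2,\dots,a_m>0,\ u_1\geq2\pi\}. \]
For $m=3$ and small $\eps>0$, the point $x=(-\eps,\pi+\eps,\pi+2\eps)$ lies in $R_{\{\alpha_1\}}$
but not in $\hW C$. So $\exp x$ is a regular elliptic element of $I^+$ outside $\exp W$.
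\end{ex}

\section{A test for causal curves}\label{sec:test}

Theorem~\ref{thm:main} does not say which boundary points of $S_W$ belong to $J^+$. To study
this, we slow a given causal curve down and apply the theorem to the endpoints so obtained.
We shall use the implication
\begin{equation}\label{eq:commute}
 \xi\in W^*,\quad y\in W,\quad \la\xi,y\ra=0\qquad\Longrightarrow\qquad[\xi,y]=0,
\end{equation}
which holds because $g\mapsto\la\xi,\Ad(g)y\ra$ has a minimum at $e$.

For elliptic $s$, let $p_s\colon\g\to\g^s$ be the average over the compact group generated by
$\Ad(s)$. It preserves $W$. For a causal curve $\eta$ from $e$ to $s$, we put
\[ y(\eta)=p_s\Big(\int\eta^{-1}\dot\eta\,dt\Big)\in W\cap\g^s . \]

\begin{lem}\label{lem:var}
For each $v\in W^\circ$, we have $s\exp\big(\eps(v-y(\eta))\big)\in I^+$ for all small $\eps>0$.
\end{lem}

\begin{proof}
Put $Y=\int\eta^{-1}\dot\eta\,dt$. The causal curve from $e$ with right logarithmic derivative
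$(1-\eps)\dot\eta\eta^{-1}$ ends at $s\exp(-\eps Y+O(\eps^2))$. Write
$Y-y(\eta)=(\Ad(s)^{-1}-1)\xi$ and conjugate by $\exp(\eps\xi)$. This shows that $J^+$ contains an
element $s\exp(-\eps y(\eta)+O(\eps^2))$. The element in the assertion is obtained from it by
multiplication with a factor $\exp(\eps v+O(\eps^2))\in I^+$.
\end{proof}

The next lemma concerns $\Sp_{2N}(\R)$ with the cone of positive semidefinite quadratic
Hamiltonians. The degree of a loop is normalized so that a positive full rotation of one
symplectic plane has degree $1$.

\begin{lem}\label{lem:rank}
If $\eta$ is a causal loop of degree $d$ in $\Sp_{2N}(\R)$, based at $e$, then
$y=\int\eta^{-1}\dot\eta\,dt$ has rank at most $2d$.
\end{lem}

\begin{proof}
Let $k$ be the rank, and lift $\eta$ to the universal cover, where it ends at a central element
$s$. For small $v\in W^\circ$, the Hamiltonian of $v-y$ is non-degenerate with negative index $k$.
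For small $\eps$, the element $s\exp(\eps(v-y))$ therefore has Conley--Zehnder index $2d+N-k$.
By Lemma~\ref{lem:var} it is the endpoint of a timelike curve from $e$. All crossing forms of such
a curve are positive definite, so its index is at least $N$ (\cite{RS93}).
\end{proof}

\begin{prop}\label{prop:test} {\rm(Boundary Test)}
Let $s=\exp x_0\neq e$ with $x_0\in\ft$, and assume that $\g^s$ has exactly one non-compact simple
ideal. Let $n\in W\cap\g^s$ satisfy $s\exp(-n)\in J^+$. Fix $\eps_0>0$ and a finite
$\cW$-invariant set $\Phi$ of linear functionals on $\ft$. Then there are $x\in\hW x_0$, a causal
curve $\eta$ from $e$ to $\exp x$, and orthogonal sets $\Sigma,\Gamma$ with the following
properties.
\begin{itemize}
\item[\rm(a)] Some conjugate $n'\in\g^{\exp x}$ of $n$ is a value of $\eta^{-1}\dot\eta$, and
 $y(\eta)-n'\in W$.
\item[\rm(b)] $y(\eta)=c+\sum_{\sigma\in\Sigma}E_\sigma$ with $0\neq c\in C\cap\Sigma^\perp$.
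 The roots in $\Sigma$ are integral at $x$, and $\Gamma$ covers $\Sigma$.
\item[\rm(c)] If $\phi\in\Phi$ satisfies $\phi\geq b$ on $R_\Gamma$, then $\phi(x)>b-\eps_0$.
 If in addition $\phi(c)>0$, then $\phi(x)>b$.
\end{itemize}
\end{prop}

\begin{proof}
Extend a causal curve from $e$ to $s\exp(-n)$ by the segment $s\exp((t-1)n)$, $0\leq t\leq1$.
The resulting curve $\eta$ has property (a), which survives the conjugations below.

\nin{\bf Step 1:} Normal form. The element $y=y(\eta)$ is a limit of elliptic elements, so its
Jordan decomposition is $y=y_e+y_n$. Complete $y_n$ to an $\fsl_2$-triple in the centralizer of
$y_e$ in $\g^s$. Rescaling $y_n$ by conjugation shows that $y_e,y_n\in W$.

A nilpotent element in an invariant cone of a simple hermitian Lie algebra is conjugate to
$\sum_{\sigma\in\Sigma}E_\sigma$ for some orthogonal set $\Sigma$ (\cite[Thm.~III.9]{HNO94}).
Triples with the same nilpositive element are conjugate. After conjugation in $Z_G(s)_e$ we may
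thus assume that $y_n=\sum E_\sigma$ and that $y_e$ commutes with $H=\sum H_\sigma$ and with
$\sum E_\sigma^-$. Then $y_e$ is orthogonal to $\sum E_\sigma$ and $\sum E_\sigma^-$, which lie in
$[H,\g]$. All summands are in $W^*$, so \eqref{eq:commute} shows that $y_e$ commutes with each
$\fs_\sigma$. Conjugating in the common centralizer of $s$ and the $\fs_\sigma$, we obtain
$y_e=c\in C\cap\Sigma^\perp$.

\nin{\bf Step 2:} $c\neq0$. The functional $\omega$ and the element $H$ are fixed by $\Ad(s)$.
If $c=0$, it follows that
\[ \int\omega\big(e^{-r\ad H}(\eta^{-1}\dot\eta)\big)\,dt=\omega(e^{-r\ad H}y)\longrightarrow0
   \qquad(r\to\infty). \]
On $W$ the functional $\omega$ dominates a norm. Hence $\eta^{-1}\dot\eta$ lies in the sum of the
positive eigenspaces of $\ad H$. So $s$ is the exponential of a nilpotent element. As $s$ is
elliptic, $s=e$, contrary to our assumption.

\nin{\bf Step 3:} Let $z'$ be the projection of $z$ to $\Sigma^\perp$. For $0<\rho<2$ we have
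\[ \rho z-y=-(c-\rho z')+\sum_{\sigma\in\Sigma}\big(\tfrac\rho2\sigma^\vee-E_\sigma\big), \]
and each term of the sum is hyperbolic. Put $c'=c-\rho z'$. By Lemma~\ref{lem:var} and
Theorem~\ref{thm:main}(a), $x_0-\eps c'\in\cR$ for small $\eps$. Choose $\rho$ so small that
$\phi(c')>0$ for all $\phi\in\Phi$ with $\phi(c)>0$. Then choose $\eps$ so small that
$\eps|\phi(c')|<\eps_0$ for all $\phi\in\Phi$.

The Exchange Lemma provides $w$ and a set $\Gamma$ covering $\bar w\Sigma$ with
$w(x_0-\eps c')\in R_\Gamma$. Put $x=wx_0$. Conjugate $\eta$ by a representative of $\bar w$ in $K$
that maps each $E_\sigma$ to $E_{\bar w\sigma}$, and rename $\Sigma$, $c$ and $c'$ accordingly.
Now $x-\eps c'\in R_\Gamma$, which gives (c).
\end{proof}

\section{Causal simplicity}\label{sec:simple}

Throughout this section we assume that $J^+\neq G$, so that Corollary~\ref{cor:olsh} applies.
For every $\g$ other than $\su(1,1)$ and $\su(2,1)$ we exhibit a point of $S_W\setminus J^+$.
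We then show that the two exceptions are causally simple.

\subsection{Real rank at least two}

If $\Delta_p^+$ contains a short root, let $\Gamma_0$ consist of one such root, and let $\beta_0$
be one of the roots into which it splits. Otherwise let $\Gamma_0$ consist of two orthogonal roots,
and let $\beta_0\in\Delta_p^+$ be orthogonal to neither of them. Such a root exists because $\g$ is
simple and has real rank at least two. In both cases $\beta_0$ is long, and
$\gamma(\beta_0^\vee)=1$ for $\gamma\in\Gamma_0$. Put
\[ \zeta=\exp(2\pi\beta_0^\vee)\in Z(G),\qquad n=\sum_{\gamma\in\Gamma_0}E_\gamma\in W^{\min}. \]
The neutral element $\sum_{\gamma\in\Gamma_0}H_\gamma$ of $n$ has twice the squared length of
$H_\beta$ for a long root $\beta$. Therefore
\begin{equation}\label{eq:notmin}
 \text{no conjugate of $n$ lies in $\fs_\beta$ for a long root $\beta\in\Delta_p^+$.}
\end{equation}

\begin{prop}\label{prop:higher}
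We have $\zeta\exp(-n)\in S_W\setminus J^+$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:wall}(b) shows that this element lies in $S_W$. Suppose that it lies in $J^+$.
We apply the Boundary Test with $\eps_0=\pi$, taking for $\Phi$ the set $\Delta_p^+$ together with
all $\omega_{\Gamma'}$. Then $x=2\pi\nu$, where $\nu$ lies in the coroot lattice and
$\omega(\nu)=1$. All numbers $\phi(x)$ are multiples of $\pi$. Since $\omega(c)>0$, property (c)
and Corollary~\ref{cor:olsh} give $\|\Gamma\|<2$. So $\Gamma$ is empty or consists of one long root,
and $\Sigma\subseteq\Gamma$. We write $y=y(\eta)$.

\nin{\bf Step 1:} If $\Sigma=\emptyset$, then $\omega_{\{\beta\}}(c)>0$ for every long
$\beta\in\Delta_p^+$. In fact, $\omega_{\{\beta\}}=\la\xi,\cdot\ra$ with
$\xi=z-\frac12\beta^\vee\in W^*$. If $\la\xi,c\ra=0$, then $\la\xi,n'\ra=0$ by (a), and so
$[\xi,n']=0$. The only non-compact roots vanishing on $\xi$ are $\pm\beta$. Hence
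$n'\in\fs_\beta$, contradicting \eqref{eq:notmin}.

\nin{\bf Step 2:} $\Gamma\neq\emptyset$. Otherwise (c) and Step~1 give $0\leq\beta(\nu)<2$ for
every long $\beta\in\Delta_p^+$. Short roots in $\Delta_p^+$ are averages of long ones, and compact
roots are differences of two roots in $\Delta_p^+$. Hence $|\alpha(\nu)|\leq1$ for every root
$\alpha$. Now write $\nu\neq0$ as a sum of as few coroots as possible. Their mutual inner products
are non-negative, so $\alpha(\nu)\geq2$ for each summand $\alpha^\vee$. This is a contradiction.

Thus $\Gamma=\{\gamma\}$ and $\gamma(\nu)\geq1$. We also have $\gamma(c)=0$. This is clear if
$\Sigma=\Gamma$. If $\Sigma=\emptyset$, then Step~1 and (c) give $\gamma(\nu)<2$, while
$\gamma(c)>0$ would give $\gamma(\nu)>1$.

\nin{\bf Step 3:} There is a long root $\gamma_2\in\Delta_p^+$ with $\gamma_2\perp\gamma$ and
\begin{equation}\label{eq:gamma2}
 c-\eps\gamma_2^\vee\in C\qquad\text{for some }\eps>0 .
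\end{equation}
Put $E=E_\gamma$ and $H=H_\gamma$. Then $y$ equals $c$ or $c+E$, so $\la E,y\ra=0$. As $E\in W^*$,
all values of $\eta^{-1}\dot\eta$ are orthogonal to $E$. By \eqref{eq:commute} they lie in the
centralizer of $E$, which is $\fm\oplus\g_1\oplus\R E$. Here $\fm$ is the centralizer of
$\fs_\gamma$, and $\g_1$ is the $1$-eigenspace of $\ad H$.

The projection $\pr$ of this algebra onto $\fm$ is the limit of $e^{-r\ad H}$ for $r\to\infty$.
Hence $\pr(n')\in W^{\min}$ and $c-\pr(n')\in W$. Suppose that $\pr(n')=0$. Then the
$\g_1$-component of $n'$ is the limit of $e^re^{-r\ad H}n'$, so it lies in $W$. As
$\exp(\pi\gamma^\vee)$ acts on $\g_1$ by $-1$, this component vanishes, contradicting
\eqref{eq:notmin}. So $p_\ft(\pr(n'))$ is a non-zero element of $C^{\min}\cap\ker\gamma$. It is a
positive combination of coroots of long roots orthogonal to $\gamma$, and \eqref{eq:gamma2} follows.

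\nin{\bf Step 4:} $\g\cong\so(2,m)$ for some $m\geq3$. Suppose that
$\beta\in\Delta_p^+\setminus\{\gamma_2\}$ is orthogonal to $\gamma$ but not to $\gamma_2$. By
\eqref{eq:gamma2} we have $\beta(c)>0$, so that $\beta(\nu)\geq1$ by (c). Therefore
\[ 0\leq\omega_{\{\gamma,\beta\}}(\nu)=1-\tfrac12\gamma(\nu)-\tfrac12\omega(\beta^\vee)\beta(\nu)
   \leq\tfrac12\big(1-\omega(\beta^\vee)\big). \]
Hence $\beta$ is long and $\omega_{\{\gamma,\beta\}}(\nu)=0$. But then
$\omega_{\{\gamma,\beta\}}(\gamma_2^\vee)=\frac12$, so $\omega_{\{\gamma,\beta\}}(c)>0$, contradicting (c).

So there is no such $\beta$, which means that $\fs_{\gamma_2}$ is an ideal of $\fm$. For
\[ \g=\su(p,q),\quad \fsp_{2r}(\R),\quad \so^*(2l),\quad \mathfrak e_{6(-14)},\quad
   \mathfrak e_{7(-25)}, \]
the non-compact part of $\fm$ is that of $\su(p-1,q-1)$, $\fsp_{2r-2}(\R)$, $\so^*(2l-4)$,
$\su(5,1)$ and $\so(2,10)$, respectively. This leaves only the algebras $\so(2,m)$, which include
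$\su(2,2)$, $\fsp_4(\R)$ and $\so^*(8)$.

\nin{\bf Step 5:} Now $\fm=\fs_{\gamma_2}\oplus\so(m-2)$ and $\g_1=\R^2\otimes\R^{m-2}$. If $y=c$,
then $n'$ also commutes with $E_\gamma^-$. So it lies in $\fm$, hence in $\fs_{\gamma_2}$,
contradicting \eqref{eq:notmin}. Thus $y=c+E$.

Consider the tangent space $V=[\g,E]=\g_1\oplus\R H\oplus\R E$ of the orbit
$\Ad(G)E\subseteq W^*$, with its Kirillov--Kostant--Souriau form. The curve $\eta$ fixes $E$, so
$\Ad(\eta)|_V$ is a loop in $\Sp(V)$. If $u\in W$ is orthogonal to $E$, then its Hamiltonian
$\la u,\cdot\ra$ on the orbit has a minimum at $E$. So $\ad u|_V$ has a positive semidefinite
Hamiltonian, and our loop is causal.

The element $\gamma_2^\vee$ acts invertibly on $\g_1$, so its Hamiltonian is definite there. By
\eqref{eq:gamma2}, the same holds for $c$. Further, $c$ annihilates $H$ and $E$, while $E$
annihilates $\g_1$ and $[E,H]=-2E$. Hence $\ad y|_V$ has rank $2(m-2)+1$.

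To find the degree of the loop, conjugate $\eta$ by $\exp(-rH)$ and let $r\to\infty$. This deforms
$\eta$, with fixed endpoints, into the integral subgroup of $\fm$. Since $\zeta$ is central, the
deformed curve is homotopic to $\exp(t\theta\gamma_2^\vee)k(t)$, $0\leq t\leq1$, for some
$\theta\in\R$ and some curve $k$ in the integral subgroup of $\so(m-2)\subseteq[\fk,\fk]$.
The functional $\omega$ integrates to a homomorphism $K\to\R$, and evaluating it at $\zeta$ gives
$\theta=2\pi$. On $\g_1$ we thus obtain the tensor product of a full rotation of $\R^2$ with a loop
in $\SO(m-2)$, while $H$ and $E$ are fixed. The degree is $m-2$, which contradicts
Lemma~\ref{lem:rank}.
\end{proof}

\begin{rem}
For $\g=\fsp_4(\R)$ the obstruction can be seen directly. A causal curve to $\zeta\exp(-n)$ extends
to a causal loop of degree $1$ in $\Sp_4(\R)$. By Lemma~\ref{lem:rank}, the images of all its
logarithmic derivatives lie in one plane. This plane is the image of $n$, which is Lagrangian.
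The loop then stays in a unipotent subgroup and has degree $0$.
\end{rem}

\subsection{The algebras $\su(m,1)$ for $m\geq3$}

We use the coordinates $a_i$ and $u_i$ from Example~\ref{ex:su}. Every $\alpha_i$ is positive on
$C^{\min}\setminus\{0\}$.

\begin{prop}\label{prop:rankone}
For $\g=\su(m,1)$ with $m\geq3$, there is an $x_0\in\ft$ with
$\exp(x_0)\exp(-E_{\alpha_1})\in S_W\setminus J^+$.
\end{prop}

\begin{proof}
Let $D$ be the closure of the projection of $C$ to the coordinates $(a_2,\dots,a_m)$. This
permutation invariant cone contains the positive orthant. By Corollary~\ref{cor:olsh} it lies in
the half space $\sum_{l\geq2}a_l\geq0$. Let $\kappa\in[0,m-2]$ be maximal with
$(1,\dots,1,-\kappa)\in D$, and put $\lambda=\kappa/(m-2)$. Average a supporting functional of $D$
at this point over the permutations of the first $m-2$ entries. By symmetry of $C$, we find that for
$i\neq j$ the functional
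\begin{equation}\label{eq:xi}
 \xi_{ij}=a_j+\lambda\sum_{l\neq i,j}a_l=(1-\lambda)u_j-\lambda u_i+(3\lambda-1)\omega
\end{equation}
is non-negative on $C$, and hence on $R_\emptyset$ and on $R_{\{\alpha_i\}}$.

We shall choose $x_0$ with $u_1(x_0)=2\pi$ and $(a_2,\dots,a_m)\in D$. Then
$\exp(x_0)\exp(-E_{\alpha_1})\in S_W$ by Lemma~\ref{lem:wall}(b). Assuming that this element lies
in $J^+$, we apply the Boundary Test with $\Phi=\{\alpha_i,\xi_{ij}\}$. The numbers $u_i(x)$, for
$x\in\hW x_0$, lie in a fixed discrete set. We take $\eps_0$ small enough for the rounding
arguments below.

\nin{\bf Case 1:} $\kappa=0$. Then $\xi_{ij}=a_j$ and $C=C^{\min}$. Take $x_0=(0,t,\dots,t)$ with
$t=2\pi/(m-1)<2\pi$, so that $\omega(x_0)=2\pi$. By (c), $a_l(x)\geq0$ if $\alpha_l\notin\Gamma$. If
$\alpha_l\in\Gamma$, then $\alpha_l(c)>0$ gives $u_l(x)>2\pi$, that is, $a_l(x)>0$. So all
coordinates of $x$ are non-negative, and $x$ is a permutation of $x_0$.

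Let $l$ be the index with $a_l(x)=0$. Then $\alpha_l\notin\Gamma$, and $a_l(c)=0$ by (c). The only
root in $\Delta_p^+$ that is integral at $x$ is $\alpha_l$. Hence $\Sigma=\emptyset$ and
$n'\in\fs_{\alpha_l}$. Now $c-p_\ft(n')\in C$ gives $a_l(c)>0$, a contradiction.

\nin{\bf Case 2:} $\kappa>0$. Consider the points with $u_1=2\pi$ and
$(a_2,\dots,a_m)=t(1,\dots,1,-\kappa)$ for $t\geq0$. At $t=0$ we have $u_2=\dots=u_m=\pi$, and $u_2$
increases linearly with $t$. Let $x_0$ be the first of these points at which $u_2=2\pi$ or $u_m=0$.
Writing $u_l^0=u_l(x_0)$, we have
\[ 0\leq u_m^0<u_2^0=\dots=u_{m-1}^0\leq u_1^0=2\pi,\qquad \xi_{1m}(x_0)=0 . \]
The numbers $u_l(x)$ have the same sum as the $u_l^0$, and up to order they agree with them modulo
$2\pi$.

If $\Gamma=\{\alpha_i\}$, then $u_i(x)\geq2\pi$ by (c). If $\Gamma=\emptyset$, then all
$u_l(x)\geq0$. They cannot all be less than $2\pi$, since their sum would then be too small. In this
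case let $i$ be any index with $u_i(x)\geq2\pi$. In both cases there is a $j\neq i$ with
$u_j(x)\leq u_m^0$, since otherwise the sum would be too large. By \eqref{eq:xi},
\[ \xi_{ij}(x)=-(1-\lambda)\big(u_m^0-u_j(x)\big)-\lambda\big(u_i(x)-2\pi\big), \]
and both terms are non-positive. Property (c) now gives
\begin{equation}\label{eq:tight}
 u_i(x)=2\pi,\qquad \xi_{ij}(x)=0,\qquad \xi_{ij}(c)=0 .
\end{equation}

Suppose that $\Gamma=\{\alpha_i\}$. Then (c) also gives $\alpha_i(c)=0$. Since $c\in C^{\max}$, we
get $a_i(c)\leq a_l(c)$ for all $l$. Exchanging the coordinates $a_i$ and $a_l$ of $c$ produces
another point of $C$, and it changes $\xi_{ij}$ by a positive multiple of $a_i(c)-a_l(c)$. By
\eqref{eq:tight}, all coordinates of $c$ are therefore equal. Now $\alpha_i(c)=0$ forces $c=0$, a
contradiction.

Suppose that $\Gamma=\emptyset$. Then $y(\eta)=c$ and $0\neq p_\ft(n')\in C^{\min}$. Hence
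$c-\eps\alpha_k^\vee\in C$ for some $k$ and some $\eps>0$. As $\xi_{ij}(\alpha_l^\vee)>0$ for
$l\neq i$, \eqref{eq:tight} yields $k=i$. So $k$ is the only index with $u_k(x)\geq2\pi$, and
$u_k(x)=2\pi$. In particular all $u_l(x)$ lie in $[0,2\pi]$, so they are a permutation of the
$u_l^0$. It follows that $u_2^0\neq2\pi$, and hence $u_m^0=0$. Thus some $\alpha_l$ vanishes at $x$.
But $\alpha_l(c)\geq\eps\alpha_l(\alpha_k^\vee)>0$, which contradicts (c).
\end{proof}

\subsection{The two causally simple groups}

\begin{prop}\label{prop:closed}
For $\g=\su(1,1)$ and $\g=\su(2,1)$, we have $S_W=J^+$.
\end{prop}

\begin{proof}
We treat $\su(2,1)$. For $\su(1,1)$ one deletes the coordinate $a_2$, and Case~3 does not occur.

By Corollary~\ref{cor:olsh}, $C=C^{\min}$. A point of $R_{\{\alpha_1\}}$ with $a_1<0$ has
$\omega>2\pi$. Translating $a_1$ into $[0,2\pi)$ then moves it into $C$. So $\cR$ is contained in the
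closed set $\hW C$. Let $g\in S_W$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:cont},
$g_e\in\exp W\subseteq J^+$.

Up to conjugacy, $g=\exp(x)\exp(v)$, where $v\in\g^{\exp x}$ is zero, hyperbolic or nilpotent. If
$v\neq0$, we may assume that either $\alpha_1$ is integral at $x$ and $v$ is $\pm E_{\alpha_1}$ or a
multiple of $H_{\alpha_1}$, or else $\exp x$ is central and $v$ is a principal nilpotent element.

\nin{\bf Case 1:} $v=0$ or $v=E_{\alpha_1}$. Then $v\in W$, and $g\in J^+$.

\nin{\bf Case 2:} $v=-E_{\alpha_1}$, or $v$ is a non-zero multiple of $H_{\alpha_1}$. For small
$\eps>0$, the element $\exp(v)\exp(\frac\eps2\alpha_1^\vee)$ is the exponential of a hyperbolic
element of $\fs_{\alpha_1}$. So $g\exp(\eps z)\in I^+$ has elliptic part $\exp(x+\eps z')$, where
$z'=z-\frac12\alpha_1^\vee$. Apply the Exchange Lemma with $\Sigma=\{\alpha_1\}$ and let $\eps\to0$.
Only finitely many elements of $\hW$ occur, since $\omega$ is proper on
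$\overline{R_{\{\alpha_1\}}}$. After conjugating $g$ we may thus assume that $u_1=2\pi k$ with
$k\geq1$, and that $a_2\geq0$.

The translation by $(2\pi,-2\pi)$ raises $k$, so we may also assume that $a_2<2\pi$. Then
$2a_1=2\pi k-a_2>0$, and $x-t\alpha_1^\vee\in C$ for small $t>0$. Finally,
$\exp(x-t\alpha_1^\vee)\preceq g$. For hyperbolic $v$ this is Lemma~\ref{lem:moves}(b). For nilpotent
$v$ it holds because $v$ has arbitrarily small conjugates in $\fs_{\alpha_1}$.

\nin{\bf Case 3:} $s=\exp x$ is central and $v$ is principal nilpotent. We may take $x\in C$, and $v$
as small as we like. If $x$ has a $\hW$-translate in $C^\circ$, then $s\in I^+$, and hence $g\in I^+$.
Otherwise $x=0$ or, up to symmetry, $x=2\pi\alpha_2^\vee$.

Let $x=0$. Since $\omega\geq\pi$ on $R_{\{\alpha_i\}}$, Theorem~\ref{thm:main} shows that the elements
of $I^+$ near $e$ are exponentials of small elements of $W^\circ$. Hence $v\in W$ and $g\in J^+$.

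Let $x=2\pi\alpha_2^\vee$, and let $W^{\max}$ be the invariant cone with
$W^{\max}\cap\ft=C^{\max}$. Its non-zero nilpotent elements are conjugate to $E_{\alpha_1}$, so
$v\notin-W^{\max}$. Consider a regular element $s\exp(v')$ with $v'$ near $v$. The elliptic component
of $v'$ is conjugate to a small $x'\in\ft$. If $v'$ is elliptic, then $x'\notin-C^{\max}$. If not, then
some $\alpha_i$ vanishes on $x'$. In both cases we may assume that $\alpha_1(x')\geq0$, and then
$x+x'\in R_{\{\alpha_1\}}$. By Theorem~\ref{thm:main}(b), all regular elements near $g$ lie in $I^+$.
Thus $g\in S_W^\circ=I^+$.
\end{proof}

\subsection{The classification}

The simple hermitian Lie algebras of real rank one are the algebras $\su(m,1)$. So
Propositions~\ref{prop:higher}, \ref{prop:rankone} and~\ref{prop:closed} cover all cases.

\begin{thm}\label{thm:simple} {\rm(Classification of causally simple groups)}
Let $G$ be a simply connected simple Lie group, and let $W\subseteq\g$ be a pointed generating
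invariant closed convex cone. Then $J^+$ is closed if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $J^+=G$, that is, some $\omega_\Gamma$ takes a negative value on $C$.
\item[\rm(b)] $\g\cong\su(1,1)$ or $\g\cong\su(2,1)$, and $W$ is a minimal invariant cone.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:boundary}
Suppose in addition that $J^+\neq G$ and that $\g$ has real rank at least two. This includes the
maximal cone in every tube type algebra other than $\fsl_2(\R)$. Then
$\partial S_W\neq\exp(\partial W)$, and there is a $\zeta\in\partial S_W$ for which the order interval
$S_W\cap\zeta S_W^{-1}$ is not compact.
\end{cor}

\begin{proof}
Let $\zeta$ and $n$ be as in Proposition~\ref{prop:higher}. The element $\zeta\exp(-n)$ lies in
$S_W\setminus J^+$. So it belongs to $\partial S_W$ but not to $\exp W$. It is conjugate to
$\zeta\exp(-tn)$ for every $t>0$. Letting $t\to0$, we get $\zeta\in\partial S_W$. Moreover,
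$S_W\cap\zeta S_W^{-1}$ contains the unbounded curve $\exp(\R_+n)$.
\end{proof}

\section{Perspectives}\label{sec:persp}

\begin{prob}
Extend Theorem~\ref{thm:main} to groups that are not reductive. For the oscillator group, the
elliptic part of a curve already escapes to infinity in the central direction when a solvable root
becomes integral. So Lemma~\ref{lem:cont} needs a substitute.
\end{prob}

\begin{prob}
Which quotients of $G$ by finite central subgroups are causally simple? In $\widetilde{\Sp}_4(\R)$,
the element $\zeta$ from Proposition~\ref{prop:higher} differs from $\exp(2\pi z)\in I^+$ by a central
element of order two. Our obstruction therefore disappears in the corresponding quotient.
\end{prob}

\begin{prob}
For tube type, Ben Simon and Hartnick \cite{BH12} compare the order of the maximal cone with the order
induced by the action on the universal cover of the Shilov boundary. Can Theorem~\ref{thm:main} be used
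to show that the two agree on the group that acts effectively?
\end{prob}

\begin{thebibliography}{HNO94}

\bibitem[ABP22]{ABP22} A.~Abbondandolo, G.~Benedetti and L.~Polterovich,
\emph{Lorentz--Finsler metrics on symplectic and contact transformation groups}, arXiv:2210.02387.

\bibitem[BH12]{BH12} G.~Ben Simon and T.~Hartnick, \emph{Invariant orders on Hermitian Lie groups},
J. Lie Theory {\bf 22} (2012), 437--463.

\bibitem[Gi95]{Gi95} V.~M.~Gichev, \emph{Invariant orders in simply connected Lie groups},
J. Lie Theory {\bf 5} (1995), 41--79.

\bibitem[He22]{He22} J.~Hedicke, \emph{A causal characterisation of
$\mathrm{Sp}^+_{\mathrm{ell}}(2n)$}, arXiv:2211.03707.

\bibitem[HN24]{HN24} J.~Hedicke and K.-H.~Neeb, \emph{Elliptic domains in Lie groups},
arXiv preprint, October 2024.

\bibitem[HHL89]{HHL89} J.~Hilgert, K.~H.~Hofmann and J.~D.~Lawson,
\emph{Lie Groups, Convex Cones, and Semigroups}, Oxford University Press, 1989.

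\bibitem[HNO94]{HNO94} J.~Hilgert, K.-H.~Neeb and B.~{\O}rsted, \emph{The geometry of nilpotent
coadjoint orbits of convex type in hermitian Lie algebras}, J. Lie Theory {\bf 4} (1994), 185--235.

\bibitem[Kn02]{Kn02} A.~W.~Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed.,
Birkh\"auser, 2002.

\bibitem[LM97]{LM97} F.~Lalonde and D.~McDuff, \emph{Positive paths in the linear symplectic group},
in: The Arnold--Gelfand Mathematical Seminars, Birkh\"auser, 1997; arXiv:dg-ga/9606006.

\bibitem[Ne90]{Ne90} K.-H.~Neeb, \emph{Globality in semisimple Lie groups},
Ann. Inst. Fourier {\bf 40} (1990), 493--536.

\bibitem[Ne93]{Ne93} K.-H.~Neeb, \emph{Invariant Subsemigroups of Lie Groups},
Mem. Amer. Math. Soc. {\bf 499}, 1993.

\bibitem[Ne99]{Ne99} K.-H.~Neeb, \emph{Holomorphy and Convexity in Lie Theory}, de Gruyter, 1999.

\bibitem[Ol82]{Ol82} G.~I.~Olshanski, \emph{Invariant orderings in simple Lie groups. The solution to
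E.~B.~Vinberg's problem}, Funct. Anal. Appl. {\bf 16} (1982), 311--313.

\bibitem[Pa81]{Pa81} S.~M.~Paneitz, \emph{Invariant convex cones and causality in semisimple Lie
algebras and groups}, J. Funct. Anal. {\bf 43} (1981), 313--359.

\bibitem[RS93]{RS93} J.~Robbin and D.~Salamon, \emph{The Maslov index for paths},
Topology {\bf 32} (1993), 827--844.

\bibitem[Vi80]{Vi80} E.~B.~Vinberg, \emph{Invariant convex cones and orderings in Lie groups},
Funct. Anal. Appl. {\bf 14} (1980), 1--10.

\bibitem[WZ24]{WZ24} J.~Wang and Q.~Zhou, \emph{The positive fundamental group of
$\mathrm{Sp}(2n)$}, arXiv:2405.07398.

\end{thebibliography}

\end{document}
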